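\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{setspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ip}[2]{\left\langle {#1},{#2}\right\rangle}
\newcommand{\supp}{\operatorname{supp}}
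\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Cstarred}{\mathrm{C}^*_{\mathrm r}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Detection and separation of ideals in reduced group $\Cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
We exhibit a finitely generated, simple, exact group whose reduced $\Cstar$-algebra has an ideal that is not the closure of its summable elements. This answers a question of Austad and Thiel in the negative, even for exact groups. We also prove that every discrete group has an amenable subgroup whose $\Cstar$-algebra meets all non-zero ideals of the reduced group $\Cstar$-algebra. Hence the reduced norm is a minimal $\Cstar$-norm on $\ell^1(\Gamma)$ for all discrete groups $\Gamma$ if and only if this holds for all amenable ones.
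\end{abstract}

\maketitle

\section{Introduction}

A discrete group $\Gamma$ gives rise to a chain of algebras $\CC\Gamma\subset\ell^1(\Gamma)\subset\Cstarred(\Gamma)$, and a basic problem in harmonic analysis is to decide how much of the ideal structure of the largest one is visible in the smaller ones. One may ask that every non-zero ideal of $\Cstarred(\Gamma)$ meet $\ell^1(\Gamma)$, or, more strongly, that every ideal be the closure of its intersection with $\ell^1(\Gamma)$. These are the \emph{ideal intersection property} and the \emph{ideal separation property} of $\Gamma$. For amenable groups they are known as \emph{$\Cstar$-uniqueness} and \emph{$*$-regularity}, and their study goes back to Boidol, Leptin, Sch\"urman and Vahle \cite{BLSV78}, who established both for groups of polynomial growth; see also \cite{Bar83,Boi84}. Leung and Ng asked whether all discrete amenable groups are $\Cstar$-unique \cite{LN04}.

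The corresponding problem for $\CC\Gamma$ was raised by Grigorchuk, Musat and R{\o}rdam \cite{GMR18}. Alekseev and Kyed \cite{AK19} extended it beyond amenable groups by calling $\CC\Gamma$ \emph{$\Cstarred$-unique} when it carries no $\Cstar$-norm strictly below the reduced one, and found many groups for which this fails. Amenable groups which have the property without being locally finite were later found by Ozawa (see \cite{Ale19}) and by Scarparo \cite{Sca20}.

For non-amenable groups, the two $\ell^1$-properties were taken up in \cite{AR23,AT24}. Austad and Raum \cite{AR23} proved the ideal intersection property, also for crossed products, under assumptions on the Furstenberg boundary and on the amenable subgroups, and noted that they knew of no counterexample. Austad and Thiel \cite{AT24} asked whether every discrete group has the ideal separation property. They pointed to a possible source of counterexamples in the failure of Tomiyama's property (F) for tensor products, which can only happen for non-exact groups. Our first result shows that ideal separation fails already for exact groups.

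\begin{theoremletter}[see Theorem \ref{thm:main} and Corollaries \ref{cor:example} and \ref{cor:continuum}]\label{thm:A}
There is a finitely generated, simple, exact group $\Gamma$, an amalgam of two locally finite groups, such that:
\begin{itemize}
\item[(i)] two distinct ideals of $\Cstarred(\Gamma)$ have the same intersection with $\ell^1(\Gamma)$;
\item[(ii)] every non-zero ideal of $\Cstarred(\Gamma)$ meets $\CC\Gamma$.
\end{itemize}
For the finitely generated exact group $\Gamma\wr\ZZ$, there are continuum many ideals of $\Cstarred(\Gamma\wr\ZZ)$ with the same intersection with $\ell^1(\Gamma\wr\ZZ)$.
\end{theoremletter}

The group $\Gamma$ is one of those used by Le Boudec \cite{LB17} to show that a trivial amenable radical does not imply $\Cstar$-simplicity. Our second result shows that the intersection problem behaves quite differently, in that it is always decided inside one amenable subgroup.

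\begin{theoremletter}[see Theorem \ref{thm:detection} and Corollaries \ref{cor:reduction} and \ref{cor:equivalence}]\label{thm:B}
Let $\Gamma$ be a discrete group and let $H$ be the stabilizer of a point in its Furstenberg boundary, which is an amenable subgroup. Then every non-zero ideal of $\Cstarred(\Gamma)$ meets $\Cstarred(H)$. Consequently, the following statements are equivalent:
\begin{itemize}
\item[(i)] every discrete amenable group is $\Cstar$-unique;
\item[(ii)] every discrete group has the ideal intersection property;
\item[(iii)] for every action of a discrete group $\Gamma$ on a locally compact Hausdorff space $Z$, every non-zero ideal of $C_0(Z)\rtimes_{\mathrm r}\Gamma$ meets $\ell^1(\Gamma,C_0(Z))$.
\end{itemize}
\end{theoremletter}

When $H$ is trivial, the first assertion is the criterion for $\Cstar$-simplicity due to Kalantar and Kennedy \cite{KK17}. The theorem also removes two of the restrictions in \cite[Theorem C]{AR23}; see Remark \ref{rem:AR}. We do not decide whether the statements (i)--(iii) are true, nor whether all discrete amenable groups are $*$-regular.

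The proof of Theorem \ref{thm:A} compares two representations of a group acting on a tree: the permutation representation on the ends and the Steinberg representation on square-summable flows (see Section \ref{sec:steinberg}). The second is a completion of a space of functions on the ends, and so inherits all summable relations of the first. A computation at the two endpoints of a single edge shows that it is nevertheless not weakly contained in the first. For Theorem \ref{thm:B} we adapt the averaging arguments of Haagerup \cite{Haa16} and Kennedy \cite{Ken20}. The new point is that all the conjugates being averaged can be kept inside $\CC H$.

\section{Basic results on the ideal intersection property}

All groups are discrete, and ideals in $\Cstar$-algebras are closed and two-sided. An ideal \emph{meets} a subalgebra if their intersection is non-zero. We write $\tau$ for the canonical faithful trace on $\Cstarred(\Gamma)$. For a subgroup $H\leq\Gamma$ we regard $\Cstarred(H)$ as a subalgebra of $\Cstarred(\Gamma)$, and $y|_H$ denotes the restriction of $y\in\ell^1(\Gamma)$ to $H$.

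A unitary representation of $\Gamma$ is \emph{tempered} if it extends to $\Cstarred(\Gamma)$. Its kernel will always mean the kernel of this extension, and we call it \emph{faithful} if that kernel is zero. Permutation representations with amenable stabilizers are tempered. Temperedness is preserved under restriction, under induction, under outer tensor products, and under tensoring with an arbitrary unitary representation. We use Arveson's extension theorem and multiplicative domains of unital completely positive maps, for which we refer to \cite[\S\S1.5--1.6]{BO08}.

\begin{defi}[\cite{AT24}]
A group $\Gamma$ is said to have:
\begin{itemize}
\item[(i)] the \emph{ideal intersection property} if every non-zero ideal of $\Cstarred(\Gamma)$ meets $\ell^1(\Gamma)$;
\item[(ii)] the \emph{ideal separation property} if distinct ideals of $\Cstarred(\Gamma)$ have distinct intersections with $\ell^1(\Gamma)$.
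\end{itemize}
\end{defi}

For any ideal $I$, the closure of $I\cap\ell^1(\Gamma)$ is an ideal with the same intersection with $\ell^1(\Gamma)$, so (ii) agrees with the formulation in the introduction. Property (i) says that no $\Cstar$-norm on $\ell^1(\Gamma)$ lies strictly below the reduced norm. In the same way, $\CC\Gamma$ is $\Cstarred$-unique exactly when every non-zero ideal meets $\CC\Gamma$ \cite[Lemma 2.2]{AK19}.

Although the kernel of a representation need not meet $\CC\Gamma$, an inequality in $\CC\Gamma$ always witnesses that it is non-zero.

\begin{lem}\label{lem:witness}
A tempered representation $\pi$ of $\Gamma$ fails to be faithful if and only if there are a self-adjoint $h\in\CC\Gamma$ and $c>0$ with $\tau(h)=0$ and $\pi(h)\geq c$.
\end{lem}

\begin{proof}
If $\ker\pi\neq0$, choose a positive $a\in\ker\pi$ with $\tau(a)=1$. The self-adjoint element $2(1-a)$ has trace zero, so it lies within distance $1$ of a self-adjoint $h\in\CC\Gamma$ of trace zero. Then $\pi(h)\geq1$. Conversely, if $\pi$ is faithful and $\pi(h)\geq c$, then $h\geq c$ in $\Cstarred(\Gamma)$, and so $\tau(h)\geq c$.
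\end{proof}

The problem for crossed products reduces to the problem for groups by localizing at a stabilizer. This is a familiar argument, and versions for groupoids appear in \cite{AO22,AR23}.

\begin{prop}\label{prop:crossed}
Suppose that all finitely generated subgroups of $\Gamma$ have the ideal intersection property, and let $\Gamma$ act on a locally compact Hausdorff space $Z$. Then every non-zero ideal of $C_0(Z)\rtimes_{\mathrm r}\Gamma$ meets $\ell^1(\Gamma,C_0(Z))$.
\end{prop}

\begin{proof}
Let $I$ be a non-zero ideal. We may assume that $I\cap C_0(Z)=0$. Choose a non-degenerate representation $m\rtimes\pi$ with kernel $I$ on a Hilbert space $\cH$. Then $m$ is injective, and $\pi$ is tempered because $\Cstarred(\Gamma)$ lies in the multiplier algebra of the reduced crossed product.

Take a positive $a\in I$ whose image under the canonical conditional expectation onto $C_0(Z)$ has norm one. Take a self-adjoint finite sum $b=\sum_g b_gg$ with $\|a-b\|<1/8$. The open set $\{b_e>3/4\}$ is non-empty, and the boundary of the fixed point set of any $g\in\Gamma$ is nowhere dense. So there is $z\in Z$ with $b_e(z)>3/4$ such that each $g\in\supp b$ either moves $z$ or fixes a neighbourhood of $z$. Put
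\[
S=\{g\in\supp b\mid gz=z\},\qquad \Lambda=\langle S\rangle,\qquad k=\sum_{g\in S}b_g(z)g\in\CC\Lambda.
\]
Choose an open neighbourhood $W$ of $z$ which is fixed pointwise by $\Lambda$, such that $gW\cap W=\emptyset$ for $g\in\supp b\setminus S$ and $\sum_{g\in S}\sup_W|b_g-b_g(z)|<1/8$. For $f\in C_c(W)$ with $0\leq f\leq1$ we then have $\|fbf-f^2k\|<1/8$, and hence $\|m(f^2)\pi(k)\|<1/4$.

Since $\Lambda$ commutes with $C_0(W)$, it preserves the non-zero subspace $\cH_W=\overline{m(C_0(W))\cH}$. On this subspace $\pi(k)$ has norm at most $1/4$, whereas $\|k\|\geq\tau(k)>3/4$ in $\Cstarred(\Lambda)$. The tempered representation of $\Lambda$ on $\cH_W$ is therefore not faithful, and by assumption it annihilates a non-zero $y\in\ell^1(\Lambda)$. For any non-zero $f\in C_c(W)$, the product $yf$ is a non-zero element of $I\cap\ell^1(\Gamma,C_0(Z))$.
\end{proof}

\section{The Furstenberg boundary and $\Cstarred$-uniqueness}

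\subsection{The Furstenberg boundary}
A compact $\Gamma$-space is a \emph{boundary} if the weak$^*$ closure of the orbit of every probability measure contains all point masses. The \emph{Furstenberg boundary} $\partial_F\Gamma$ is a boundary which maps continuously and equivariantly onto every other one. We need three facts about it, all of which can be found in \cite[\S\S2--3]{BKKO17}:
\begin{itemize}
\item it is extremally disconnected, so it has a basis of clopen sets;
\item the fixed point set of each element of $\Gamma$ is open;
\item the stabilizer $\Gamma_x$ of each point $x$ is amenable.
\end{itemize}

The next lemma says that translates of a neighbourhood of $x$ can cover every point almost all of the time, even if each of them is required to contain $x$.

\begin{lem}\label{lem:cover}
Let $U$ be a clopen neighbourhood of $x\in\partial_F\Gamma$ and let $0<\eta<1$. There is a finitely supported probability measure $p$ on $\{t\in\Gamma\mid x\in tU\}$ such that $\sum_tp(t)1_{tU}\geq1-\eta$ on all of $\partial_F\Gamma$.
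\end{lem}

\begin{proof}
Otherwise the convex hull of $\{1_{tU}\mid x\in tU\}$ is disjoint from the open convex set $\{f\in C(\partial_F\Gamma,\RR)\mid f>1-\eta\}$. By the Hahn--Banach theorem there is then a probability measure $\nu$ with $\nu(tU)\leq1-\eta$ whenever $x\in tU$. Applying the definition of a boundary to $\frac12(\nu+\delta_x)$, we find $t\in\Gamma$ with $\nu(tU)+\delta_x(tU)>2-\eta$. This forces both $x\in tU$ and $\nu(tU)>1-\eta$, a contradiction.
\end{proof}

\subsection{Detection of ideals by a stabilizer}

\begin{thm}\label{thm:detection}
Let $x\in\partial_F\Gamma$ and $H=\Gamma_x$, and let $\pi$ be a tempered representation of $\Gamma$ which is not faithful. Then:
\begin{itemize}
\item[(i)] the restriction of $\pi$ to $H$ is not faithful;
\item[(ii)] the representation $\pi\otimes\lambda_{\Gamma/H}$ of $\Gamma$ is not faithful.
\end{itemize}
In particular, every non-zero ideal of $\Cstarred(\Gamma)$ meets $\Cstarred(H)$.
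\end{thm}

\begin{proof}
Write $X=\partial_F\Gamma$. By Lemma \ref{lem:witness} there is a self-adjoint $h\in\CC\Gamma$ with $\tau(h)=0$ and $\pi(h)\geq1$. Its restriction $k=h|_H$ is again self-adjoint and of trace zero. Extend $\pi$ to a unital completely positive map $\Theta\colon C(X)\rtimes_{\mathrm r}\Gamma\to\BB(\cH_\pi)$ and put
\[
\cS=\{\varphi\circ\Theta\mid\varphi\text{ a state on }\BB(\cH_\pi)\}.
\]
This is a weak$^*$ compact set of states, each of which satisfies $\psi(h)\geq1$. It is invariant under conjugation by $\Gamma$, since $\Gamma$ lies in the multiplicative domain of $\Theta$.

Suppose that $\psi\in\cS$ restricts to $\delta_x$ on $C(X)$. Then $C(X)$ lies in the multiplicative domain of $\psi$, so for $g\in\Gamma$ and $f\in C(X)$ we have
\[
\psi(g)f(x)=\psi(gf)=\psi\big((gfg^{-1})g\big)=f(g^{-1}x)\psi(g).
\]
Hence $\psi(g)=0$ for $g\notin H$, and $\psi(k)=\psi(h)\geq1$. It follows that the compact sets
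\[
\cS_{U,\delta}=\{\psi\in\cS\mid\psi(1_U)\geq1-\delta,\ \psi(k)\leq1/2\},
\]
indexed by the clopen neighbourhoods $U$ of $x$ and the numbers $\delta>0$, have empty intersection. They decrease as $U$ and $\delta$ do, so one of them is empty. Fix such $U$ and $\delta$. As $k$ has finite support in $H$ and fixed point sets are open, we may shrink $U$ so that it is fixed pointwise by $\supp k$. With $C=(\|k\|_1+1/2)/\delta$ we obtain
\begin{equation}\label{eq:local}
\psi(k)\geq\tfrac12-C\big(1-\psi(1_U)\big)\qquad\text{for all }\psi\in\cS.
\end{equation}
Indeed, if $\psi(1_U)\geq1-\delta$ then $\psi(k)>1/2$, and otherwise the right-hand side is at most $-\|k\|_1$.

Choose $0<\eta<1$ with $(C+2\|k\|_1)\eta\leq1/4$, let $p$ be as in Lemma \ref{lem:cover}, and set
\[
h'=\sum_tp(t)\,tkt^{-1}.
\]
The support of $tkt^{-1}$ fixes $tU$ pointwise, and $x\in tU$ whenever $p(t)\neq0$. Thus $h'$ lies in $\CC H$. It is self-adjoint and has trace zero. Applying \eqref{eq:local} to the states $\psi(t\cdot t^{-1})\in\cS$ and averaging gives $\psi(h')\geq1/2-C\eta$ for all $\psi\in\cS$. This means that
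\begin{equation}\label{eq:global}
\pi(h')\geq\tfrac12-C\eta\geq\tfrac14,
\end{equation}
and (i) follows from Lemma \ref{lem:witness} applied to $H$.

For (ii), realize $\pi\otimes\lambda_{\Gamma/H}$ on $\cH_\pi\otimes\ell^2(\Gamma x)$, and let $Q_t$ be the projection onto $\ell^2(\Gamma x\cap tU)$. The two self-adjoint operators $(\pi\otimes\lambda_{\Gamma/H})(tkt^{-1})$ and $\pi(tkt^{-1})\otimes1$ have norm at most $\|k\|_1$, commute with $1\otimes Q_t$, and agree on its range. Therefore
\[
(\pi\otimes\lambda_{\Gamma/H})(tkt^{-1})\geq\pi(tkt^{-1})\otimes1-2\|k\|_1\big(1\otimes(1-Q_t)\big).
\]
Since $\sum_tp(t)Q_t\geq1-\eta$, averaging and \eqref{eq:global} give
\[
(\pi\otimes\lambda_{\Gamma/H})(h')\geq\tfrac12-(C+2\|k\|_1)\eta\geq\tfrac14,
\]
and Lemma \ref{lem:witness} applies once more. The last assertion follows from (i), because every proper ideal is the kernel of a tempered representation.
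\end{proof}

\begin{cor}\label{cor:reduction}
Let $H$ be the stabilizer of a point of $\partial_F\Gamma$.
\begin{itemize}
\item[(i)] $\CC\Gamma$ is $\Cstarred$-unique if and only if every non-zero ideal of $\Cstarred(\Gamma)$ meets $\CC H$. This is the case if $\CC H$ has a unique $\Cstar$-norm, for instance if $H$ is locally finite.
\item[(ii)] $\Gamma$ has the ideal intersection property if and only if every non-zero ideal of $\Cstarred(\Gamma)$ meets $\ell^1(H)$. This is the case if $H$ is $\Cstar$-unique.
\end{itemize}
\end{cor}

\begin{proof}
We treat (i); the argument for (ii) is identical. One implication is clear. For the other, assume that $\CC\Gamma$ is $\Cstarred$-unique and let $\pi$ be tempered with non-zero kernel. By Theorem \ref{thm:detection}(ii), the kernel of $\pi\otimes\lambda_{\Gamma/H}$ contains a non-zero $y\in\CC\Gamma$. After multiplying by a group element we may assume that $y(e)\neq0$. Compressing to $\cH_\pi\otimes\delta_H$ gives $\pi(y|_H)=0$, and $y|_H\neq0$.

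If $\CC H$ has a unique $\Cstar$-norm, then every non-zero ideal of $\Cstarred(H)$ meets $\CC H$, and the second assertion follows from Theorem \ref{thm:detection}(i). Group rings of locally finite groups have a unique $\Cstar$-norm, being directed unions of finite-dimensional $\Cstar$-algebras \cite[Proposition 6.7]{GMR18}.
\end{proof}

\begin{cor}\label{cor:equivalence}
Suppose that all amenable subgroups of $\Gamma$ are $\Cstar$-unique. Then for every action of $\Gamma$ on a locally compact Hausdorff space $Z$, every non-zero ideal of $C_0(Z)\rtimes_{\mathrm r}\Gamma$ meets $\ell^1(\Gamma,C_0(Z))$. In particular, the three statements in Theorem \ref{thm:B} are equivalent.
\end{cor}

\begin{proof}
By Corollary \ref{cor:reduction}(ii), every subgroup of $\Gamma$ has the ideal intersection property, so Proposition \ref{prop:crossed} applies. Thus (i) implies (iii) in Theorem \ref{thm:B}. Taking $Z$ to be a point shows that (iii) implies (ii), and (i) is the amenable case of (ii).
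\end{proof}

\begin{rem}\label{rem:AR}
Locally virtually polycyclic groups are $\Cstar$-unique by \cite[Theorem B]{AR23}. Corollary \ref{cor:equivalence} therefore applies to every group whose finitely generated amenable subgroups are virtually polycyclic. The criterion in \cite[Theorem C]{AR23} requires in addition, for each finitely generated subgroup, a bound on the Hirsch lengths of its solvable subgroups and that its amenable radical be a stabilizer for its Furstenberg boundary. Neither condition is needed.
\end{rem}

\section{The Steinberg representation and ideal separation}

\subsection{The Steinberg representation}\label{sec:steinberg}
The material in this subsection is classical; see \cite{Bor76} and \cite[Chapter III]{FTN91}. We include the short computations that we need.

Let $T$ be the regular tree of degree $q+1$, where $q\geq2$. Let $\partial T$ be its space of ends and $E$ its set of oriented edges. From now on the letters $e$ and $f$ stand for edges. An edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e$. Deleting $e$ and $\bar e$ leaves two half-trees. We write $T_e$ for the one containing $t(e)$, and $U_e\subset\partial T$ for its set of ends. For each edge $e$ and each vertex $v$ we then have partitions
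\begin{equation}\label{eq:partitions}
\partial T=U_e\sqcup U_{\bar e}=\bigsqcup_{o(f)=v}U_f.
\end{equation}

\begin{defi}
A \emph{flow} is a function $\omega\colon E\to\CC$ such that $\omega(\bar e)=-\omega(e)$ for every edge $e$ and $\sum_{o(e)=v}\omega(e)=0$ for every vertex $v$. The \emph{Steinberg representation} $\St$ is the natural representation of $\Aut(T)$ on the closed subspace $\cF\subset\ell^2(E)$ of square-summable flows.
\end{defi}

For $n\geq0$, let $E_n(e)$ be the set of the $q^n$ edges $f$ such that $T_f\subset T_e$ and $t(f)$ is at distance $n$ from $t(e)$. Let $\nu_e$ be the Borel probability measure on $U_e$ with $\nu_e(U_f)=q^{-n}$ for all $f\in E_n(e)$, and put
\[
m_e=\nu_e-\nu_{\bar e},\qquad\theta_e(f)=m_e(U_f)\quad(f\in E).
\]
The signed measure $m_e$ has total mass zero, so $\theta_e$ is a flow by \eqref{eq:partitions}. It takes the value $q^{-n}$ on $E_n(e)$ and the value $-q^{-n}$ on $E_n(\bar e)$. Since $\sum_nq^nq^{-2n}<\infty$, it belongs to $\cF$. Clearly $\St(g)\theta_e=\theta_{ge}$ for $g\in\Aut(T)$.

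\begin{lem}\label{lem:kernel}
Put $\kappa=2(q+1)/(q-1)$. Then $\ip{\omega}{\theta_e}=\kappa\,\omega(e)$ for all $\omega\in\cF$ and $e\in E$. Consequently the vectors $\theta_e$ span a dense subspace of $\cF$ and satisfy
\begin{equation}\label{eq:relations}
\|\theta_e\|^2=\kappa,\qquad\theta_{\bar e}=-\theta_e,\qquad\sum_{o(e)=v}\theta_e=0.
\end{equation}
\end{lem}

\begin{proof}
By induction on $n$, the flow conditions give $\sum_{f\in E_n(e)}\omega(f)=\omega(e)$. Every unoriented edge has exactly one orientation in $\{e\}\cup\bigcup_{n\geq1}\big(E_n(e)\cup E_n(\bar e)\big)$, and its two orientations contribute equally to the inner product. Hence
\[
\ip{\omega}{\theta_e}=2\Big(\omega(e)+\sum_{n\geq1}q^{-n}\big(\omega(e)-\omega(\bar e)\big)\Big)=\kappa\,\omega(e).
\]
Thus no non-zero $\omega\in\cF$ is orthogonal to all $\theta_e$. The first relation in \eqref{eq:relations} holds because $\theta_e(e)=1$, and the other two follow by pairing with an arbitrary $\omega\in\cF$.
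\end{proof}

\subsection{Comparison with the action on the ends}
Let $\Gamma$ be a subgroup of $\Aut(T)$, regarded as a discrete group. We denote by $\pi_\partial$ its permutation representation on $\ell^2(\partial T)$, where $\partial T$ carries the \emph{counting} measure.

\begin{lem}\label{lem:domination}
If $y\in\ell^1(\Gamma)$ and $\pi_\partial(y)=0$, then $\St(y)=0$.
\end{lem}

\begin{proof}
Fix $e,f\in E$. For every end $\zeta$ we have
\[
\sum_{g\in\Gamma}y(g)1_{U_{ge}}(\zeta)=\sum_{\xi\in U_e}\ \sum_{g\,:\,g\xi=\zeta}y(g)=\sum_{\xi\in U_e}\ip{\pi_\partial(y)\delta_\xi}{\delta_\zeta}=0.
\]
The series on the left converges uniformly in $\zeta$, so we may integrate it term by term against the finite signed measure $m_f$. Together with Lemma \ref{lem:kernel}, this gives
\[
\ip{\St(y)\theta_e}{\theta_f}=\kappa\sum_{g\in\Gamma}y(g)\theta_f(ge)=\kappa\sum_{g\in\Gamma}y(g)m_f(U_{ge})=0.
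\]
The vectors $\theta_e$ span a dense subspace of $\cF$, so $\St(y)=0$.
\end{proof}

The corresponding statement fails at the level of $\Cstar$-algebras once $\Gamma$ has enough elements fixing half-trees. Note that an automorphism which fixes $T_f$ pointwise also fixes $o(f)$, and so permutes the other $q$ edges leaving $o(f)$.

\begin{defi}
We say that $\Gamma\leq\Aut(T)$ has \emph{transitive half-tree fixators} if, for every $f\in E$, the pointwise stabilizer of $T_f$ in $\Gamma$ acts transitively on $\{e\in E\mid o(e)=o(f),\ e\neq f\}$.
\end{defi}

\begin{prop}\label{prop:not-contained}
If $\Gamma$ has transitive half-tree fixators, then $\St|_\Gamma$ is not weakly contained in $\pi_\partial$.
\end{prop}

\begin{proof}
Suppose that it is. Then $\pi_\partial(g)\mapsto\St(g)$ defines a $*$-homomorphism on the $\Cstar$-algebra generated by $\pi_\partial(\Gamma)$. Extend it to a unital completely positive map $\Psi\colon\BB(\ell^2(\partial T))\to\BB(\cF)$. Let $P_e$ be the projection onto $\ell^2(U_e)$ and put $M_e=\Psi(P_e)$. These operators are self-adjoint, and \eqref{eq:partitions} gives
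\begin{equation}\label{eq:povm}
M_e+M_{\bar e}=1,\qquad\sum_{o(f)=v}M_f=1.
\end{equation}
We will compute the numbers $\mu_e=\kappa^{-1}\ip{M_e\theta_e}{\theta_e}$.

Fix a vertex $v$ and an edge $f$ with $o(f)=v$. If $g\in\Gamma$ fixes $T_f$ pointwise, then $P_f\pi_\partial(g)=P_f$. As $\pi_\partial(g)$ lies in the multiplicative domain of $\Psi$, it follows that $M_f\St(g)=M_f$. By the transitivity assumption, the vector $M_f\theta_e$ is therefore the same for all $q$ edges $e\neq f$ leaving $v$. The last relation in \eqref{eq:relations} identifies this vector:
\[
M_f\theta_e=-\frac1qM_f\theta_f\qquad\text{whenever }o(e)=o(f),\ e\neq f.
\]
Using this twice, we get $\ip{M_f\theta_e}{\theta_e}=q^{-2}\kappa\mu_f$. Evaluating the second identity in \eqref{eq:povm} at $\theta_e$ now yields, for every edge $e$ leaving $v$,
\[
1=(1-q^{-2})\mu_e+q^{-2}\sum_{o(f)=v}\mu_f.
\]
So $\mu_e$ is the same for all $q+1$ edges leaving $v$, and solving the equation gives $\mu_e=q/(q+1)$. As $v$ was arbitrary, this holds for every $e\in E$. But $\theta_{\bar e}=-\theta_e$, so the first identity in \eqref{eq:povm} gives
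\[
1=\mu_e+\mu_{\bar e}=\frac{2q}{q+1},
\]
which is impossible for $q\geq2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma\leq\Aut(T)$ have amenable vertex stabilizers and transitive half-tree fixators. Then $\pi_\partial$ and $\St|_\Gamma$ are tempered, and the ideals
\[
I=\ker\pi_\partial,\qquad I'=\ker(\pi_\partial\oplus\St|_\Gamma)
\]
of $\Cstarred(\Gamma)$ satisfy $I'\subsetneq I$ and $I'\cap\ell^1(\Gamma)=I\cap\ell^1(\Gamma)$. In particular, $\Gamma$ does not have the ideal separation property.
\end{thm}

\begin{proof}
The stabilizers of oriented edges are amenable, so $\ell^2(E)$ and its subrepresentation $\cF$ are tempered. The stabilizer of an end maps to $\ZZ$ by the Busemann homomorphism, and the kernel is an increasing union of subgroups of vertex stabilizers. Hence the stabilizers of ends are amenable, and $\pi_\partial$ is tempered. The inclusion $I'\subset I$ is strict by Proposition \ref{prop:not-contained}, and the intersections with $\ell^1(\Gamma)$ agree by Lemma \ref{lem:domination}.
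\end{proof}

In terms of norms, the quotients by $I$ and by $I'$ are two different $\Cstar$-completions of the same Banach $*$-algebra $\ell^1(\Gamma)/(I\cap\ell^1(\Gamma))$.

\subsection{Examples}
We recall the groups with almost prescribed local action studied by Le Boudec \cite{LB16,LB17}. Colour the unoriented edges of $T$ with $q+1$ colours so that every colour occurs once at each vertex. An automorphism $g$ of $T$ induces, at each vertex $v$, a permutation $\sigma(g,v)$ of the colours. Let $F\leq F'$ be permutation groups on the set of colours, with $F$ simply transitive and $F'$ doubly transitive. We consider the group $G(F,F')^*$ of all $g\in\Aut(T)$ which preserve both classes of the bipartition of $T$ and satisfy
\[
\sigma(g,v)\in F'\ \text{ for all }v,\qquad\sigma(g,v)\in F\ \text{ for all but finitely many }v.
\]
We use two facts from \cite{LB16,LB17}. First, $\partial T$ is a boundary for $G(F,F')^*$. Second, $G(F,F')^*$ is finitely generated and simple if $F'$ is generated by the commutator subgroups of its point stabilizers. This condition holds for $q=4$, $F=\ZZ/5\ZZ$ and $F'=\operatorname{Alt}(5)$. With that choice, the next two corollaries complete the proof of Theorem \ref{thm:A}.

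\begin{cor}\label{cor:example}
The group $\Gamma=G(F,F')^*$ is an amalgam of two locally finite groups, and hence exact. It does not have the ideal separation property, but $\CC\Gamma$ is $\Cstarred$-unique.
\end{cor}

\begin{proof}
Fix a vertex $v$ and $n\geq0$. The elements of $\Gamma_v$ whose local permutations lie in $F$ outside the ball of radius $n$ about $v$ form a subgroup. Since $F$ acts freely on the colours, this subgroup acts faithfully on the ball of radius $n+1$, and is thus finite. So $\Gamma_v$ is locally finite.

Next, let $f$ be an edge leaving $v$ and let $s\in F'$ fix the colour of $f$. Define an automorphism $g$ fixing $v$ as follows. Its local permutation at $v$ is $s$. At every vertex of the branch attached to $v$ by the edge of colour $i$, its local permutation is the unique element of $F$ sending $i$ to $s(i)$. Then $g\in\Gamma$, and $g$ fixes $T_f$ pointwise. As $F'$ is doubly transitive, $\Gamma$ has transitive half-tree fixators, and Theorem \ref{thm:main} applies.

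It also follows that each $\Gamma_v$ is transitive on the edges leaving $v$. Since $\Gamma$ acts without inversions, it is the amalgam of two adjacent vertex stabilizers over their intersection. Amalgams of amenable groups are exact \cite[\S5.2]{BO08}.

By Corollary \ref{cor:reduction}(i), it remains to show that the stabilizer $H$ of a point of $\partial_F\Gamma$ is locally finite. A finitely generated subgroup $L\leq H$ fixes a non-empty clopen set $V\subset\partial_F\Gamma$ pointwise. It therefore fixes pointwise the image $V'$ of $V$ under the equivariant surjection onto $\partial T$. Finitely many translates of $V$ cover $\partial_F\Gamma$, so finitely many translates of the closed set $V'$ cover $\partial T$. Thus $V'$ has non-empty interior, and contains some $U_e$. Then $L$ fixes the half-tree $T_e$ pointwise, so it lies in a vertex stabilizer and is finite.
\end{proof}

\begin{rem}
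In this example $\Cstarred(H)$ is a directed limit of finite-dimensional subalgebras of $\CC H$, so its ideals are determined by their intersections with $\CC H$. Hence $I\cap\Cstarred(H)=I'\cap\Cstarred(H)$ for every point stabilizer $H$ of $\partial_F\Gamma$. These subalgebras detect ideals by Theorem \ref{thm:detection}, but even taken together they do not separate them.
\end{rem}

\begin{cor}\label{cor:continuum}
For $\Gamma=G(F,F')^*$, the group $G=\Gamma\wr\ZZ$ is exact, and continuum many ideals of $\Cstarred(G)$ have the same intersection with $\ell^1(G)$.
\end{cor}

\begin{proof}
Write $G=N\rtimes\ZZ$ with $N=\bigoplus_\ZZ\Gamma$. Exactness passes to extensions and to directed unions \cite[\S5.1]{BO08}, so $G$ is exact.

Put $\pi_0=\pi_\partial$ and $\pi_1=\pi_\partial\oplus\St|_\Gamma$. For a finite set $W\subset\ZZ$, let $\sigma_W=\bigotimes_{i\in\ZZ}\pi_{1_W(i)}$, where the infinite tensor product is formed with respect to a fixed unit vector in $\ell^2(\partial T)$. This representation of $N$ is tempered, because its restrictions to finite products of copies of $\Gamma$ are.

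We claim that $\ker\sigma_W\cap\ell^1(N)$ does not depend on $W$. It suffices to change one factor at a time. So write $N=\Gamma\times N'$ and let $\sigma'$ be any unitary representation of $N'$. An element $y\in\ell^1(N)$ is annihilated by $\pi_j\otimes\sigma'$ exactly when, for every matrix coefficient $\varphi$ of $\sigma'$, the summable function $g\mapsto\sum_{n\in N'}y(g,n)\varphi(n)$ is annihilated by $\pi_j$. By Lemma \ref{lem:domination} this condition is the same for $j=0$ and $j=1$, which proves the claim.

For a set $D$ of positive integers, put
\[
\sigma^D=\sigma_\emptyset\oplus\bigoplus_{i\in\ZZ,\ n\in D}\sigma_{\{i,i+n\}},\qquad I_D=\ker\Ind_N^G\sigma^D.
\]
The equivalence class of $\sigma^D$ is invariant under the shift. Hence $I_D\cap\Cstarred(N)=\ker\sigma^D$, and an element of $\ell^1(G)$ lies in $I_D$ exactly when all its coefficients in $\ell^1(N)$ lie in $\ker\sigma^D$. By the claim, $I_D\cap\ell^1(G)$ is independent of $D$.

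Finally, choose $a\in I\setminus I'$ by Theorem \ref{thm:main}, and let $a^{(i)}\in\Cstarred(N)$ be its copy in the $i$-th coordinate. For $n\geq1$, the operator $\sigma_W(a^{(0)}a^{(n)})$ is non-zero if and only if $\{0,n\}\subset W$. So $a^{(0)}a^{(n)}\in I_D$ if and only if $n\notin D$, and the ideals $I_D$ are pairwise distinct.
\end{proof}

\end{document}
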